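\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\mc}{\mathcal}
\newcommand{\mf}{\mathfrak}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Otop}{\overline{\mathcal{O}}_{\mathrm{top}}}
\newcommand{\otop}{\overline{\mathfrak{o}}_{\mathrm{top}}}

\begin{document}

\title{Weighted turns and automorphism growth in free products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\phi$ be a fully irreducible outer automorphism of a free product. A theorem of Fioravanti describes the growth of $\phi$ in terms of its growth on the factors. We give a short proof, which needs nothing from train track theory beyond the existence of a train track map. We also show by an example that one hypothesis of the theorem has to be imposed on a power of $\phi$, as the original proof implicitly does.
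\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a group with a finite generating set. We write $|g|$ for the word length of $g\in G$, and $\|g\|$ for the least word length of a conjugate of $g$. Iterating an automorphism $\varphi$ with outer class $\phi$ produces two sequences
\begin{align*}
n&\mapsto|\varphi^n(g)|, & n&\mapsto\|\phi^n(g)\|,
\end{align*}
which, up to multiplicative constants, are the \emph{growth rates} of $g$.

Every growth rate is a polynomial times an exponential when $G$ is free \cite{Lev} and, more generally, when $G$ is toral relatively hyperbolic \cite{CHHL}. To go beyond free groups, one needs a way of passing from the factors of a free product to the whole group. Two such combination theorems are available. That of Coulon, Hilion, Horbez and Levitt \cite[Theorem~8.1]{CHHL} assumes exact polynomial-times-exponential growth in the factors, and rests on completely split train tracks \cite{LymCT}. That of Fioravanti \cite[Proposition~5.2]{Fio} concerns fully irreducible automorphisms and allows less regular growth in the factors, as needed for special groups \cite{FioSpecial}. It is the most substantial of the three main results of \cite{Fio}, and it is the one that we reprove here, as Theorem~\ref{thm:main}. We do not discuss the other two, on direct products and invariant splittings.

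We give each turn of a train track a \emph{weight}, in such a way that conjugacy length is the total weight of the turns in a circuit. This simplifies the argument in three places.
\begin{enumerate}
\item The growth of an edge is read off one linear recursion (Lemma~\ref{lem:edges}). This replaces the sorting of nodes by order, and the averaging over their labels, in \cite{Fio}.
\item The top growth rate then follows from the triangle inequality. Parts~(1) and~(2) of the theorem need no control on cancellation.
\item For part~(3), all cancellation is confined to finitely many orbits of paths, simply because edge-stabilisers are trivial (Lemma~\ref{lem:critical}). We use no bounded backtracking lemma, Nielsen paths or complete splittings.
\end{enumerate}

Parts~(1) and~(2) are proved exactly as stated in \cite{Fio}. Part~(3) needs a correction. Its hypothesis is stated in \cite{Fio} for the restrictions of $\phi$, but the proof there replaces $\phi$ by a power and applies the hypothesis to that power. We state the hypothesis for this power. This cannot be avoided: Section~\ref{sect:powers}, which is not needed for the proof, shows that the literal statement is false. The behaviour under powers was already identified as delicate in \cite{CHHL}, whose hypotheses concern all powers.

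Several ingredients are borrowed. The sum $E_n$ in \eqref{eq:E} and the telescoping trick in Lemma~\ref{lem:turns} come from \cite{Fio}, and the products $u_n$ in that lemma are the \emph{palangres} of \cite{CHHL}. Counting illegal turns, and the persistence of long legal segments, are classical \cite{BH,BFH}. Lemma~\ref{lem:critical} is a relative of bounded cancellation \cite{Cooper} and of the finiteness arguments for Nielsen paths in \cite{Lustig}.

\section{Growth rates}

For non-negative sequences, $a_n\preceq b_n$ means that $a_n\leq Cb_n$ for some $C$ and all large $n$, and $a_n\sim b_n$ means that $a_n\preceq b_n\preceq a_n$. The equivalence class of $a_n$ is $[a_n]$. A sequence is \emph{sub-polynomial} if it is $\preceq n^p$ for some $p$. We use $\asymp$ for equality of two functions up to a bounded factor.

We follow the notation of \cite{Fio}. Let $S$ be a finite generating set of $G$, and let $\varphi\in\Aut(G)$ have outer class $\phi$. The sets of all rates $[|\varphi^n(g)|]$ and $[\|\phi^n(g)\|]$ are denoted $\mc G(\varphi)$ and $\mf g(\phi)$, where $g=1$ is given the rate $[1]$. As automorphisms are bi-Lipschitz, $g$ and $\varphi(g)$ have the same rates. Set
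\begin{align*}
\Otop(\varphi)&:=\Big[\max_{s\in S}|\varphi^n(s)|\Big], &
\otop(\phi)&:=\Big[\min_{x\in G}\max_{s\in S}|x\varphi^n(s)x^{-1}|\Big].
\end{align*}
Writing $g$ as a word in $S$ shows that $|\varphi^n(g)|\preceq\Otop(\varphi)$ and $\|\phi^n(g)\|\preceq\otop(\phi)\preceq\Otop(\varphi)$.

\begin{defn}
Let $\lambda>1$ and $p\in\N$. A sequence is \emph{$(\lambda,p)$--tame} if it is $\sim a_n\lambda^n$, with $a_n$ weakly increasing and $1\preceq a_n\preceq n^p$. We call $\varphi$ and $\phi$ \emph{$(\lambda,p)$--docile} if $\Otop(\varphi)\sim\otop(\phi)$ and this rate is $(\lambda,p)$--tame.
\end{defn}

Comparison with a geometric series gives, for every tame sequence $x_n$,
\begin{equation}\label{eq:sum}
\sum_{j\leq n}x_j\preceq x_n .
\end{equation}

\begin{rmk}\label{rmk:rep}
If $\eta(h)=a\varphi(h)a^{-1}$, then $\eta^n(h)$ is the conjugate of $\varphi^n(h)$ by $a\varphi(a)\cdots\varphi^{n-1}(a)$. By \eqref{eq:sum}, a tame upper bound for $\Otop(\varphi)$ is therefore also one for $\Otop(\eta)$. In particular, docility only depends on the outer class.
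\end{rmk}

\section{Free products}

Let $G=G_1\ast\dots\ast G_k\ast F_m$ be finitely generated, with $G_i\neq\{1\}$ and $k+m\geq2$. Let $\mc F$ be the set of conjugates of the $G_i$. It is \emph{non-sporadic} if $(k,m)\neq(2,0),(1,1)$. A \emph{free splitting} is a minimal action of $G$ on a simplicial tree other than a point, with trivial edge-stabilisers and no inversions. A \emph{proper free factor} is a vertex-stabiliser, neither trivial nor in $\mc F$, of a free splitting in which every $G_i$ is elliptic.

The group $\Out(G,\mc F)$ consists of the outer automorphisms $\phi$ preserving the conjugacy class of each $G_i$. Such a $\phi$ is \emph{fully irreducible} if no positive power of it preserves the conjugacy class of a proper free factor. Since $G_i$ is its own normaliser, $\phi$ has a well-defined restriction $\phi_i\in\Out(G_i)$.

\begin{thm}[Fioravanti]\label{thm:main}
Let $\mc F$ be non-sporadic and let $\phi\in\Out(G,\mc F)$ be fully irreducible. Suppose that each $\phi_i$ has a representative $\varphi_i$ that either is $(\lambda_i,p_i)$--docile, or has sub-polynomial $\Otop(\varphi_i)$; in the latter case set $\lambda_i:=1$. Then there are a Perron number $\lambda>1$ and an integer $c\geq1$ with the following properties, where $\mu:=\max\{\lambda,\lambda_1,\dots,\lambda_k\}$.
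\begin{enumerate}
\item $\phi$ is $(\mu,q)$--docile, with $q=0$ if no $\lambda_j$ equals $\mu$, and $q\leq1+\max\{p_j\mid\lambda_j=\mu\}$ otherwise.
\item If $[\lambda_i^n]\in\mf g(\phi_i)$ whenever $\lambda_i=\mu$, then $[\mu^n]\in\mf g(\phi)$.
\item Let $\Lambda\subseteq\R_{>1}$ be finite and let $P\in\N$. Suppose that, for every $i$ and every representative $\eta\in\Aut(G_i)$ of $\phi_i^c$, each rate in $\mc G(\eta)\cup\mf g(\phi_i^c)$ is sub-polynomial or equals $[n^a\nu^{cn}]$ with $\nu\in\Lambda$ and $a\in\{0,\dots,P\}$. Then each rate in $\mf g(\phi)$ is sub-polynomial, or equals $[\lambda^n]$, or equals $[n^a\nu^n]$ with $\nu\in\Lambda$ and $a\in\{0,\dots,P+1\}$.
\end{enumerate}
\end{thm}

The numbers $\lambda$ and $c$ are defined in Section~\ref{sub:tt}. For the power of $\phi$ with which the proof in \cite{Fio} works, condition~(iii) of that proof says that we can take $c=1$. Part~(3) then reads exactly as in \cite{Fio}.

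We generate $G$ by finite generating sets of the $G_i$ and a basis of $F_m$. The retractions $G\to G_i$ are then $1$--Lipschitz. Hence elements of $G_i$ have the same word and conjugacy lengths in $G_i$ as in $G$, and
\begin{equation}\label{eq:retract}
\mf g(\phi_i)\subseteq\mf g(\phi),\qquad\qquad\otop(\phi_i)\preceq\otop(\phi).
\end{equation}

\subsection{Train tracks and weights}\label{sub:tt}

Fix a representative $\varphi$ of $\phi$. We use the existence theorem for train tracks, due to \cite{BH} for free groups and to \cite{CT,FM,Lym} for free products.

\begin{thm}\label{thm:tt}
If $\phi$ is fully irreducible, there are a free splitting $T$, whose nontrivial vertex-stabilisers are the elements of $\mc F$, and a map $f\colon T\to T$ taking vertices to vertices, such that:
\begin{enumerate}
\item $f(gx)=\varphi(g)f(x)$ for all $g\in G$ and $x\in T$;
\item $f^n(e)$ is a nontrivial reduced edge path, for every edge $e$ and every $n\geq 1$;
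\item the matrix $M$ is irreducible, where $M$ is indexed by the finitely many orbits of unoriented edges and $M_{ee'}$ counts the edges of $f(e)$ in the orbit of $e'$.
\end{enumerate}
\end{thm}

Let $\lambda$ be the Perron--Frobenius eigenvalue of $M$. It is standard that $\lambda>1$ and that a power of $M$ is positive, so that $\lambda$ is a Perron number. We recall the reason.

\begin{rmk}
Let $Y\subsetneq T$ be a $G$--invariant union of edges with $f^j(Y)\subseteq Y$ for some $j\geq1$. If a component of $Y$ had a proper free factor as its stabiliser, then a power of $\varphi$ would map some such stabiliser into a conjugate of itself. Nested free factors of equal rank coincide, so this would contradict full irreducibility. Thus all components of $Y$ have elliptic stabilisers, and hence uniformly bounded diameter.

If $\lambda=1$, then $M$ is a permutation matrix, and $Y$ can be taken to consist of all orbits of edges but one. Collapsing $Y$ shows that $\mc F$ is sporadic. So $\lambda>1$. If $M$ had period $j>1$, one of its cyclic classes would give a set $Y$ containing the arbitrarily long paths $f^{jn}(e)$, which is impossible.
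\end{rmk}

For an oriented edge $e$, let $\bar e$ be its reverse and let $De$ be the first edge of $f(e)$. Thus $D(ge)=\varphi(g)De$. The map $D$ acts on the finite set of orbits of oriented edges, and we let $c\geq1$ be any integer such that $D^c$ is idempotent on this set.

A \emph{turn} is an unordered pair $(e,e')$ of oriented edges with the same initial vertex. It is \emph{illegal} if $D^ne=D^ne'$ for some $n\geq 0$, and \emph{legal} otherwise. The turns of a path $e_1\dots e_s$ are the pairs $(\bar e_j,e_{j+1})$, and the path is \emph{legal} if they all are. Legal paths are reduced, and $f$ takes them to legal paths.

To define weights, equivariantly replace each vertex $v$ of $T$ by a Cayley graph of its stabiliser $G_v$. The edges of $T$ can be reattached equivariantly, since $G$ acts freely on them. We obtain a connected graph $X$ with a proper cocompact $G$--action. For edges $e,e'$ of $T$, let $d(e,e')$ be the distance in $X$ between their midpoints. For fixed $e,e'$, the Milnor--Schwarz lemma gives
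\begin{equation}\label{eq:MS}
1+d(e,ge')\asymp1+|g| .
\end{equation}
As $\varphi$ is Lipschitz and there are finitely many orbits of edges, some constant $C$ satisfies
\begin{equation}\label{eq:Lip}
1+d(De,De')\leq C\big(1+d(e,e')\big)\qquad\text{for all }e,e'.
\end{equation}

\begin{defn}
The \emph{weight} of a turn $\tau=(e,e')$ is $w(\tau):=d(e,e')$. The weight of a reduced path or loop is the sum of the weights of its turns.
\end{defn}

Legal turns have weight at least $1$. Every edge of $T$ separates $X$, so a reduced path $e_1\dots e_s$ has weight exactly $d(e_1,e_s)$.

If $g\in G$ is loxodromic in $T$, its \emph{circuit} $\gamma(g)$ is the unique embedded circle in the graph $T/\langle g\rangle$. We apply the above terminology to this graph by lifting to $T$. The map $f$ descends to a map $T/\langle g\rangle\to T/\langle\varphi(g)\rangle$, and cyclically reducing the loop $f(\gamma(g))$ gives $\gamma(\varphi(g))$. We have
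\begin{equation}\label{eq:circuit}
\|g\|\asymp w(\gamma(g)).
\end{equation}
Indeed, an edge $e$ on the axis of $g$ satisfies $d(e,g^je)=j\cdot w(\gamma(g))$. Conjugating $g$ so that $e$ lies in a fixed finite set, the case $j=1$ and \eqref{eq:MS} bound $\|g\|$ from above. For the converse, let $j\to\infty$ in the bound $d(e,g^je)\leq C'j\|g\|+O(1)$, where $C'$ does not depend on $g$.

\subsection{Turns and edges}

The growth of a turn takes place within a single factor.

\begin{lem}\label{lem:turns}
Let $\tau$ be a legal turn. Either $w(D^n\tau)$ is bounded, or there are an index $i$, a representative $\eta\in\Aut(G_i)$ of $\phi_i^c$ and an element $h\in G_i$ such that
\[ |\eta^n(h)|\ \preceq\ w(D^{cn}\tau)\ \preceq\ \sum_{j\leq n}|\eta^j(h)| .\]
\end{lem}
\begin{proof}
Write $D^c\tau=(e,e')$, with initial vertex $v$. By the choice of $c$, the map $D^c$ preserves the orbits of $e$ and $e'$. Say $D^ce=ge$, and set $F:=g^{-1}D^c$ and $\eta:=g^{-1}\varphi^c(\cdot)g$. Then $F$ is $\eta$--equivariant and $Fe=e$. So $Fe'$ starts at $v$, and $Fe'=he'$ for some $h\in G_v$. By induction,
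\[ F^n(e,e')=(e,u_ne'),\qquad\text{where}\quad u_n:=\eta^{n-1}(h)\cdots\eta(h)h .\]
This turn is a translate of $D^{c(n+1)}\tau$, so $w(D^{c(n+1)}\tau)\sim1+|u_n|$. If $h=1$, then $w(D^n\tau)$ is bounded by \eqref{eq:Lip}.

Otherwise $G_v\in\mc F$, and we may translate $\tau$ so that $G_v=G_i$. As $g^{-1}f^c$ fixes $v$, the automorphism $\eta$ preserves $G_i$ and restricts to a representative of $\phi_i^c$. The upper bound is now clear. The lower bound follows from $\eta^n(h)=u_{n+1}u_n^{-1}$ and \eqref{eq:Lip}.
\end{proof}

Let $\Omega$ be the set of turns of the paths $f(e)$, with $e$ ranging over representatives of the orbits of edges. This is a finite set of legal turns, and it is nonempty as $\lambda>1$. Set
\begin{equation}\label{eq:E}
N_n:=\sum_{\omega\in\Omega}w(D^n\omega),\qquad\qquad E_n:=\sum_{j<n}\lambda^{n-1-j}N_j .
\end{equation}
The sequence $\lambda^{-n}E_n$ is increasing, so $E_n\succeq\lambda^n$.

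\begin{lem}\label{lem:edges}
Every edge $e$ has $w(f^n(e))\sim E_n$. Moreover, some $g\in G$ has $\|\phi^n(g)\|\succeq E_n$.
\end{lem}
\begin{proof}
Consider two vectors indexed by the orbits of edges: $x_n(e):=w(f^n(e))$, and $y_n(e):=\sum_\omega w(D^n\omega)$, where $\omega$ runs over the turns of $f(e)$. If $f(e)=e_1\dots e_s$, then $f^{n+1}(e)=f^n(e_1)\dots f^n(e_s)$. Therefore
\[ x_{n+1}=Mx_n+y_n,\qquad x_0=0 .\]
Let $u$ be a positive row vector with $uM=\lambda u$. Then $ux_{n+1}=\lambda\,ux_n+uy_n$ and $uy_n\asymp N_n$. So $ux_n\sim E_n$, and $x_n(e)\preceq E_n$. Conversely, if $M^j$ is positive, then $x_{n+j}\geq M^jx_n$ gives $x_{n+j}(e)\succeq E_n$. Since $x_n(e)=d(D^ne,D^n\bar e)$, we also have $x_n(e)\succeq x_{n+j}(e)$ by \eqref{eq:Lip}.

A long enough legal path $f^j(e)$ crosses two edges $e'$ and $ge'$ in the same direction, with $g\neq 1$. Then $g$ is loxodromic and $\gamma(g)$ is legal. So $\gamma(\varphi^n(g))=f^n(\gamma(g))$ contains $f^n(e')$, and \eqref{eq:circuit} applies.
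\end{proof}

\subsection{Conjugacy classes}

This subsection is only used for part~(3) of the theorem. Call a reduced path $e\dots e'$ \emph{critical} if an edge of $f(e)$ and an edge of $f(e')$, suitably oriented, form an illegal turn.

\begin{lem}\label{lem:critical}
There are finitely many $G$--orbits of illegal turns, and of critical paths.
\end{lem}
\begin{proof}
If $(e,e')$ and $(e,ge')$ are both illegal, then $D^ne'=D^ne=\varphi^n(g)D^ne'$ for large $n$, so $g=1$. Thus each oriented edge forms an illegal turn with at most one oriented edge from each orbit. This gives the first claim. For fixed edges $e_0$ and $e$, only finitely many $g\in G$ satisfy $e_0\subseteq f(ge)=\varphi(g)f(e)$. So each edge lies in the image of only finitely many edges, and each illegal turn arises from only finitely many critical paths.
\end{proof}

\begin{prop}\label{prop:classes}
For every loxodromic $g\in G$, there are $\epsilon\in\{0,1\}$ and a finite, possibly empty, list of legal turns $\tau_1,\dots,\tau_s$ such that
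\[ \|\phi^n(g)\|\ \sim\ 1+\epsilon E_n+\sum_{l=1}^sw(D^n\tau_l). \]
\end{prop}
\begin{proof}
By \eqref{eq:circuit}, we have to estimate the weight of $\gamma_n:=\gamma(\varphi^n(g))$. We are free to replace $g$ by any $\varphi^{n_0}(g)$. Use a positive right eigenvector of $M$ to give lengths to the edges of $T$, so that $f$ multiplies the length of every legal edge path by $\lambda$. Let $K$ bound the lengths of critical paths.

Cut $\gamma_n$ at its illegal turns, if there are any, into legal paths $\alpha_1,\dots,\alpha_r$, indexed cyclically. Each $f(\alpha_j)$ is legal, so reducing $f(\gamma_n)$ can only shorten these paths at their ends. Thus $\gamma_{n+1}=\beta_1\dots\beta_r$, where $\beta_j$ is a possibly trivial subpath of $f(\alpha_j)$. In particular, the number $r$ of illegal turns cannot increase, and we may assume that it is independent of $n$. Then every $\beta_j$ is nontrivial, and consecutive ones meet in an illegal turn.

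We follow the legal turns of $\gamma_n$ through time, treating different occurrences of a turn as distinct. A turn of $\alpha_j$ \emph{survives} if its image in $f(\alpha_j)$ is a turn of $\beta_j$. It is \emph{permanent} if it and all its successive images survive. (If $r=0$, then $\gamma_{n+1}=f(\gamma_n)$ and all turns are permanent.)

The last edge of $\beta_j$ comes from an edge $e$ of $\alpha_j$, and the first edge of $\beta_{j+1}$ from an edge $e'$ of $\alpha_{j+1}$. The subpath $e\dots e'$ of $\alpha_j\alpha_{j+1}$ is critical by definition. This has two consequences:
\begin{enumerate}
\item[(a)] a legal turn of $\gamma_n$ that does not survive is a turn of a critical path;
\item[(b)] $\beta_j$ is obtained by removing length at most $\lambda K$ from each end of $f(\alpha_j)$.
\end{enumerate}
Call an edge of $\gamma_n$ \emph{deep} if it lies at distance at least $\Delta:=\lambda K/(\lambda-1)$ from all illegal turns of $\gamma_n$. As $\lambda\Delta-\lambda K=\Delta$, property~(b) shows that the image of a deep edge is a subpath of $\gamma_{n+1}$ made of deep edges.

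\smallskip
{\bf Case~1:} \emph{some $\gamma_n$ has a deep edge.} We may assume that $\gamma_0$ has a deep edge $e$. Let $\tau_1,\dots,\tau_s$ be the permanent turns of $\gamma_0$. Then $\gamma_n$ contains the path $f^n(e)$ and the turns $D^n\tau_l$, so Lemma~\ref{lem:edges} gives the lower bound with $\epsilon=1$. Conversely, the other legal turns of $\gamma_0$ have all disappeared when $n$ is large. Each turn of $\gamma_n$ is then one of the $r$ illegal turns, or one of the $D^n\tau_l$, or a turn of $f^n(e')$ for an edge $e'$ of $\gamma_0$. Lemmas~\ref{lem:critical} and~\ref{lem:edges} give the upper bound.

\smallskip
{\bf Case~2:} \emph{no $\gamma_n$ has a deep edge.} Then the $\gamma_n$ have boundedly many turns. The number of permanent turns cannot decrease, so we may assume that it is constant. The permanent turns of $\gamma_n$ are then the $D^n\tau_l$, where $\tau_1,\dots,\tau_s$ are those of $\gamma_0$. To get the formula with $\epsilon=0$, it suffices to show that all other turns of all the $\gamma_n$ lie in finitely many $G$--orbits.

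For illegal turns, this is Lemma~\ref{lem:critical}. Tracing a legal turn back in time, we see that it is a translate of some $D^a\omega$, where $\omega$ lies in $\Omega$ or is a turn of $\gamma_0$. If it is not permanent, then by~(a) there is $b\geq a$ such that $D^b\omega$ is a turn of a critical path. Fix one of the finitely many $\omega$. If the sequence of orbits $G\cdot D^n\omega$ has a repetition, it takes finitely many values. If not, Lemma~\ref{lem:critical} bounds $b$, and hence $a$. Either way, only finitely many orbits occur.
\end{proof}

\subsection{Growth on the whole group}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
{\bf Part~(1).} Let $B_n$ be the sum of $\lambda^{n/2}$ and of the rates $\Otop(\varphi_i)$ of the docile $\varphi_i$. It dominates $\Otop(\varphi_i)$ for every $i$. It is $(\beta,p)$--tame, where $\beta:=\max\{\sqrt\lambda,\lambda_1,\dots,\lambda_k\}$ and $p$ is the largest $p_j$ with $\lambda_j=\beta$, or $0$ if there is none. By Remark~\ref{rmk:rep}, every representative $\eta$ of $\phi_i^c$ has $\Otop(\eta)\preceq B_{cn}$. So Lemma~\ref{lem:turns}, with \eqref{eq:sum} and \eqref{eq:Lip}, gives
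\begin{equation}\label{eq:B}
w(D^n\tau)\preceq B_n
\end{equation}
for every legal turn $\tau$. For illegal turns this is trivial. In particular, $N_n\preceq B_n$.

Set $R_n:=E_n+B_n$. From \eqref{eq:E} we see that $R_n$ is $(\mu,q)$--tame for the required $q$:
\begin{itemize}
\item if $\beta<\lambda$, then $R_n\sim E_n\sim\lambda^n$, and $q=0$;
\item if $\beta>\lambda$, then $E_n\preceq B_n$, and $q=p$;
\item if $\beta=\lambda$, then $\lambda^{-n}E_n$ is increasing and $\preceq n^{p+1}$, and $q=p+1$.
\end{itemize}
Lemma~\ref{lem:edges} gives $\lambda^{n/2}\preceq E_n\preceq\otop(\phi)$. For docile $\varphi_i$, we have $\Otop(\varphi_i)\sim\otop(\phi_i)\preceq\otop(\phi)$ by \eqref{eq:retract}. Hence $R_n\preceq\otop(\phi)\preceq\Otop(\varphi)$, and it remains to show that $\Otop(\varphi)\preceq R_n$.

We have $d(D^ne,D^ne')\preceq R_n$ when $(e,e')$ is a turn, by \eqref{eq:B}, and when $e'=\bar e$, by Lemma~\ref{lem:edges}. As $T$ is connected, the triangle inequality extends this to any two oriented edges. Applying it to the pair $e,De$ and using \eqref{eq:sum}, we get $d(e,D^ne)\preceq R_n$. Since $D^n(ge)=\varphi^n(g)D^ne$, every $g\in G$ satisfies
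\[ d(e,\varphi^n(g)e)\ \leq\ 2\,d(e,D^ne)+d(D^ne,D^n(ge))\ \preceq\ R_n .\]
By \eqref{eq:MS}, this gives $\Otop(\varphi)\preceq R_n$.

\smallskip
{\bf Part~(2).} If some $\lambda_i$ equals $\mu$, use \eqref{eq:retract}. Otherwise $\beta<\lambda=\mu$, and the element $g$ from Lemma~\ref{lem:edges} has $\lambda^n\preceq\|\phi^n(g)\|\preceq R_n\sim\lambda^n$.

\smallskip
{\bf Part~(3).} Call a sequence \emph{admissible} if it is sub-polynomial, or $\sim n^a\nu^n$ with $\nu\in\Lambda$ and $a\in\{0,\dots,P\}$. Finite sums of admissible sequences are admissible. Elliptic elements have admissible growth under $\phi$ by hypothesis, since $\|\phi^{n+1}(g)\|\sim\|\phi^n(g)\|$.

Let $\tau$ be a legal turn. By Lemma~\ref{lem:turns} and \eqref{eq:sum}, the sequence $w(D^{cn}\tau)$ is sub-polynomial or $\sim n^a\nu^{cn}$, with $a,\nu$ as above. Using \eqref{eq:Lip} between consecutive multiples of $c$, we see that $w(D^n\tau)$ is admissible. Hence so is $N_n$. If $N_n$ is sub-polynomial, then $E_n\sim\lambda^n$. If $N_n\sim n^a\nu^n$, then $E_n$ is equivalent to $\lambda^n$, $n^{a+1}\nu^n$ or $n^a\nu^n$, according to whether $\nu<\lambda$, $\nu=\lambda$ or $\nu>\lambda$. Proposition~\ref{prop:classes} now gives the conclusion for loxodromic elements.
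\end{proof}

\section{Passing to powers}\label{sect:powers}

We finally show that one cannot always take $c=1$ in Theorem~\ref{thm:main}(3), as the wording of \cite[Proposition~5.2(3)]{Fio} would require. We first build a factor with a growth rate that only a representative of the square can detect. We then turn this rate into the growth rate of a conjugacy class.

\subsection{The factor}

Let $A=\left(\begin{smallmatrix}5&3\\3&2\end{smallmatrix}\right)$, and let $\kappa>5$ be its larger eigenvalue.

\begin{lem}\label{lem:factor}
There are a finitely generated group $H_0$, a number $\delta\geq\kappa^3$ and a $(\delta,0)$--docile automorphism $\psi\in\Aut(H_0)$ such that:
\begin{enumerate}
\item $\mc G(\psi')\cup\mf g([\psi])\subseteq\{[1],[\kappa^{3n}],[\delta^n]\}$ for every representative $\psi'$ of $[\psi]$;
\item for some $b,x\in H_0$, the automorphism $\eta=b\psi^2(\cdot)b^{-1}$ has $|\eta^n(x)|\sim n\kappa^{2n}$.
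\end{enumerate}
\end{lem}
\begin{proof}
Set $J:=\left(\begin{smallmatrix}A&I\\0&A\end{smallmatrix}\right)$ and $L:=A^3\oplus J\in\mathrm{SL}_6(\Z)$. With $o:=(\frac13,0)$, consider the set
\[ Z:=\big(\{o,-o\}+\Z^2\big)\times\Z^4\subseteq\R^6 .\]
As $A\equiv-I$ modulo $3$, every map $v\mapsto Lv+v_0$ with $v_0\in\Z^6$ exchanges the two $\Z^6$--orbits in $Z$. The fixed point of the induced map of $\R^2$ is therefore a rational point outside $\pm o+\Z^2$. Since $A$ has no rational eigenvectors, all orbits in $Z$ of such a map have norm $\sim\kappa^{3n}$.

Every integral symplectic automorphism of the first homology of a closed orientable surface of genus at least $2$ is induced by a pseudo-Anosov map \cite{Pap}. Applying this to $L\oplus(L^{\top})^{-1}$ gives a surface group $Q$, a pseudo-Anosov automorphism $\theta\in\Aut(Q)$ and a surjection $\rho\colon Q\to\Z^6$ with $\rho\theta=L\rho$. If $\delta$ is the dilatation, then $|\theta^n(q)|\sim\|\theta^n(q)\|\sim\delta^n$ for all $q\neq1$; see \cite{Thu} and \cite[Section~4]{CHHL}. In particular, $\delta\geq\kappa^3$.

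Let $\Sigma$ be the group of finitely supported permutations of $Z$, and let $Q$ act on $Z$ by translations via $\rho$. Define
\[ H_0:=\Sigma\rtimes Q,\qquad\qquad\psi(\sigma q):=(L\sigma L^{-1})\,\theta(q) .\]
Make $Z$ into a connected, locally finite, $\Z^6$--invariant graph. Then $H_0$ is generated by $Q$ and finitely many transpositions along edges. For nontrivial $\sigma\in\Sigma$ with support of a given cardinality,
\begin{equation}\label{eq:support}
|\sigma|\asymp\max\{|v|\ :\ \sigma(v)\neq v\}.
\end{equation}
Indeed, an element of $\Sigma$ of word length $l$ only moves points of norm $O(l)$. Conversely, the transposition of a base point with $v$ is spelled by a word of length $O(|v|)$, which follows a path to $v$ and back, transposing along each edge.

A representative $\psi'$ of $[\psi]$ acts on $\Sigma$ as conjugation by a bijection of $Z$ that agrees, outside a finite set, with some map $v\mapsto Lv+v_0$. Each forward orbit of this bijection is finite or eventually avoids that set. By \eqref{eq:support}, the elements of $\Sigma$ thus have word growth $[1]$ or $[\kappa^{3n}]$ under $\psi'$. Their conjugacy classes are fixed, since cycle types are preserved. It follows that $\Otop(\psi)\preceq\delta^n$, and so $\Otop(\psi')\preceq\delta^n$ by Remark~\ref{rmk:rep}. Projecting to $Q$, we see that all elements outside $\Sigma$ have word and conjugacy growth exactly $[\delta^n]$. This proves~(1) and docility.

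For~(2), choose $b\in Q$ with $\rho(b)=(o-A^6o,0)$. Let $x$ transpose $(o,0)$ and $(o,v)$, where $v=(0,0,0,1)$. Then $\eta^n(x)$ transposes $(o,0)$ and $(o,J^{2n}v)$, so its length is $\sim n\kappa^{2n}$ by \eqref{eq:support}.
\end{proof}

\subsection{The free product}

Let $s$ and $z$ have order $2$, and let $t$ have infinite order. Extend $\psi$ to $H:=H_0\times\langle s\rangle$ by fixing $s$; the conclusions of Lemma~\ref{lem:factor} persist. Consider
\[ G:=H\ast\langle z\rangle\ast\langle t\rangle ,\]
with the non-sporadic system $\mc F$ given by $G_1=H$ and $G_2=\langle z\rangle$. Set $y:=tst^{-1}$ and define
\[ \varphi(h):=t\psi(h)t^{-1}\quad(h\in H),\qquad\varphi(z):=z,\qquad\varphi(t):=yzbt^{-1}. \]
This is an automorphism, because $G=tHt^{-1}\ast\langle z\rangle\ast\langle t\rangle$ and $\varphi(t)=(yz)\,t^{-1}\,(tbt^{-1})$. Its outer class $\phi$ restricts to $[\psi]$ on $H$. So $\phi$ satisfies the growth hypotheses of Theorem~\ref{thm:main}, including that of part~(3) with $1$ in place of $c$, for $\Lambda=\{\kappa^3,\delta\}$ and $P=0$. Since $\kappa\notin\Lambda$, the next proposition shows that the conclusion of part~(3) fails, whatever the value of $\lambda$.

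\begin{prop}
The outer automorphism $\phi$ is fully irreducible, and $[n\kappa^n]\in\mf g(\phi)$.
\end{prop}
\begin{proof}
We have $\varphi(s)=y$ and $\varphi(y)=yzszy$. So $\varphi$ maps $W:=\langle s,y,z\rangle$ into itself, multiplying lengths in these generators by at most $5$. Also, $\varphi^2(h)=yz\,\eta(h)\,zy$ for $h\in H_0$. Hence $\varphi^{2n}(x)=w_n\eta^n(x)w_n^{-1}$, with $w_n\in W$ and $|w_n|\preceq5^{2n}$. Thus $\varphi^{2n}(xz)$ is conjugate to $\eta^n(x)\cdot w_n^{-1}zw_n$. The second factor lies in $\langle s,z,t\rangle\setminus H$, so the cyclically reduced form of this element has a syllable $\eta^n(x)$ or $\eta^n(x)s$. As $\kappa>5$, we get $\|\phi^{2n}(xz)\|\sim n\kappa^{2n}$, and so $\|\phi^n(xz)\|\sim n\kappa^n$.

For irreducibility, let $e_1,e_2$ be the standard basis of $\Z^2$. Define two homomorphisms $\pi_+,\pi_-$ from $G$ to the group of maps $v\mapsto\pm v+v_0$ of $\Z^2$. Both kill $H_0$ and send $z$ and $s$ to the half-turns about $0$ and $e_1$, while $\pi_\pm(t)$ is the map $v\mapsto e_2\pm(v-e_1)$. So $y$ goes to the half-turn about $e_2$. Let $U$ be the linear map with $Ue_1=e_2$ and $Ue_2=e_1+2e_2$. Then
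\[ \pi_\pm(\varphi(g))=U\pi_\pm(g)U^{-1}\qquad\text{for all }g\in G .\]
This is clear for $g\in H$ and $g=z$. For $g=t$, both sides have the same linear part and take $e_2$ to $e_1+2e_2$.

Given a sign, let the \emph{rank} of a subgroup of $G$ be the dimension of the span of the translations in its image. The eigenvalues of $U$ are $1\pm\sqrt2$, so no positive power of $U$ preserves a rational line. It therefore suffices to show that every proper free factor has rank $1$ for one of the two signs.

By Kurosh's theorem, a proper free factor is either $\langle t'\rangle$, or the product of two of the three factors, in some decomposition $G=H'\ast\langle z'\rangle\ast\langle t'\rangle$ with $H'$ and $z'$ conjugate to $H$ and $z$. Each of the three factors has cyclic image, the first two have rank $0$, and $G$ has rank $2$. Adjoining one generator raises the rank by at most $1$. So the product of any two of the factors has rank exactly $1$. Finally, $t'$ has exponent sum $\pm1$ in $t$, so $\pi_\pm(t')$ is a translation for one of the two signs. This translation is nontrivial because $\langle z',t'\rangle$ has rank $1$. Hence $\langle t'\rangle$ has rank $1$ as well.
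\end{proof}

\end{document}
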